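\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rank}{rank}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title{A SHORT PROOF OF A VANISHING THEOREM FOR TOR OVER COMPLETE INTERSECTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of O.\ Celikbas on the vanishing of $\Tor^R_i(M,N)$ over a complete intersection $R$, when $M$, $N$ and $M\otimes_RN$ are maximal Cohen-Macaulay. Replacing $N$ by $N_x/N$ shifts Tor by one degree. After enough such shifts, the whole theorem follows from one induction with the change of rings sequence.
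\end{abstract}

\maketitle

\section{Introduction}

Throughout, local rings are commutative and Noetherian. Modules are finitely generated only when we say so. A local ring $(R,\mathfrak m)$ is a \emph{complete intersection} if its completion is a regular local ring modulo a regular sequence. We write $X^n(R)$ for the set of primes of height at most $n$.

Let $M$ be a finitely generated $R$-module. It is \emph{free on $X^n(R)$} if $M_q$ is free for each $q\in X^n(R)$. It has \emph{constant rank} if it is free on $X^0(R)$, with the same rank at all minimal primes. It satisfies $(S_n)$ if $\depth M_q\geq\min\{n,\dim R_q\}$ for each prime $q$, where $\depth 0=\infty$. It is \emph{maximal Cohen-Macaulay} if $\depth M=\dim R$. Its \emph{complexity} $\cx_R(M)$ is the least $s\geq0$ such that the $i$th Betti number of $M$ is $O(i^{s-1})$. Thus $\cx_R(M)=0$ means that $\pd_R(M)<\infty$.

The purpose of this paper is to simplify the proof of the following result, which is the main theorem of \cite{Ce}.

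\begin{theorem}[Celikbas {\cite[1.1]{Ce}}]\label{main}
Let $R$ be a local complete intersection, and let $M$ and $N$ be finitely generated $R$-modules such that $M$, $N$ and $M\otimes_RN$ are maximal Cohen-Macaulay. Put $r=\min\{\cx_R(M),\cx_R(N)\}$.
\begin{enumerate}
\item If $M$ is free on $X^r(R)$, then $\Tor^R_i(M,N)=0$ for all $i\geq1$.
\item If $M$ is free on $X^{r-1}(R)$, then $\Tor^R_i(M,N)=0$ for all even $i\geq2$. If in addition $\Tor^R_j(M,N)=0$ for one odd $j\geq1$, then $\Tor^R_i(M,N)=0$ for all $i\geq1$.
\end{enumerate}
\end{theorem}

The theorem grew out of work of Huneke, Jorgensen and Wiegand \cite{HJW} and of Dao \cite{Da}. The proof in \cite{Ce} uses pushforwards, Jorgensen's rigidity theorem \cite[2.3]{Jo}, and extensions that lower complexity. For the last assertion of (2) it runs a further induction through the quasi-liftings of \cite{HJW}, which calls on the depth formula \cite[2.5]{HW}.

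Variants of (1) have since been obtained from the $\eta$-pairing \cite{CIPW}, the Auslander transpose \cite{CST} and Tate homology \cite{ACS}. In particular, (1) and the first assertion of (2) can be recovered by combining the comparison of Tate homology with local cohomology in \cite[3.1]{ACS} and the rigidity theorem of Bergh and Jorgensen \cite[3.2]{BJ}. We know of no earlier proof of the last assertion of (2) other than the original one.

Our proof, in section 3, uses none of these results. Apart from textbook facts, it quotes only Avramov's description of the complexity of a single module (Theorem \ref{avramov}). Two observations account for the saving.

First, Tor can be shifted by passing from $N$ to $N_x/N$ (Lemma \ref{shift}). We give up finite generation, and in return need no duals, complete resolutions or estimates of depth. Second, the exact sequence that embeds each even Tor in the preceding one also maps each odd Tor \emph{onto} the preceding one (Lemma \ref{parity}). After the shift these surjections reach all the way down to $\Tor_1^R(M,N)$, so quasi-liftings are not needed.

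The same two lemmas yield the more general form \cite[3.9]{Ce} of Theorem \ref{main}; see Corollary \ref{general}. In section 4 we use them to prove the following result, which contains the second theorem announced in the introduction of \cite{Ce}.

\begin{theorem}[Celikbas {\cite[4.15]{Ce}}]\label{second}
Let $R$ be a local complete intersection, and let $M$ and $N$ be finitely generated $R$-modules, one of which has constant rank. Suppose that $M$ is maximal Cohen-Macaulay, $N$ is torsion-free and $M\otimes_RN$ is reflexive. Put $r=\max\{\cx_R(M),\cx_R(N)\}$. If $\Tor^R_i(M,N)=0$ for $1\leq i\leq r-1$, then $\Tor^R_i(M,N)=0$ for all $i\geq1$.
\end{theorem}

\section{Preliminary Results}

Here we state the known facts on which the proofs depend. The first is due to Avramov; it is also obtained by applying \cite[1.3]{Jo} $r$ times.

\begin{theorem}[{\cite[3.6]{Av}}]\label{avramov}
Let $R$ be a complete local complete intersection with infinite residue field, and let $X$ be a finitely generated $R$-module of complexity $r$. Then $R\cong Q/(f_1,\dots,f_r)$ for a local complete intersection $Q$ and a $Q$-regular sequence $f_1,\dots,f_r$ such that $\pd_Q(X)<\infty$.
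\end{theorem}

\begin{remark}\label{base}
Given any local complete intersection $(R,\mathfrak m)$, Theorem \ref{avramov} applies to the completion $R'$ of $R[z]_{\mathfrak mR[z]}$. The map $R\to R'$ is faithfully flat, and $\mathfrak mR'$ is the maximal ideal of $R'$. Hence extension of scalars to $R'$ commutes with Tor, detects zero modules, and preserves regular sequences, depth, dimension, length and Betti numbers.
\end{remark}

Next is the change of rings sequence; see, for example, \cite[2.1]{HW}. It is the long exact sequence of the spectral sequence $\Tor^R_p(A,\Tor^S_q(R,B))\Rightarrow\Tor^S_{p+q}(A,B)$, which has two rows. No finiteness is required.

\begin{prop}\label{change}
Let $f$ be a non-zerodivisor of a commutative ring $S$, let $R=S/(f)$, and let $A$ and $B$ be $R$-modules. Write $T^R_i=\Tor^R_i(A,B)$ and $T^S_i=\Tor^S_i(A,B)$. There is a long exact sequence
\begin{equation}\label{les}
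\cdots\to T^R_{i+1}\to T^R_{i-1}\to T^S_i\to T^R_i\to T^R_{i-2}\to\cdots.
\end{equation}
\end{prop}

\begin{remark}\label{regular}
Let $R$ be a Cohen-Macaulay local ring. A proper ideal of height at least $n$ contains an $R$-regular sequence $x_1,\dots,x_n$. Such a sequence is regular on every finitely generated module $X$ satisfying $(S_n)$, and so on every maximal Cohen-Macaulay module. (We count it as regular on the zero module.) Indeed, suppose $x_1,\dots,x_{j-1}$ is $X$-regular and $x_j$ lies in an associated prime $q$ of $X/(x_1,\dots,x_{j-1})X$. Then $\depth X_q=j-1$ and $\dim R_q\geq j$, contrary to $(S_n)$.
\end{remark}

Finally, let $x_1,\dots,x_n$ be elements of a commutative ring $R$. For an $R$-module $X$ we put
\[
X\sh0=X,\qquad X\sh j=\operatorname{coker}\bigl(X\sh{j-1}\to X\sh{j-1}_{x_j}\bigr)\quad(1\leq j\leq n),
\]
where the subscript $x_j$ means that $x_j$ is inverted. This is the usual construction of the top \v Cech cohomology of $X$ with respect to $x_1,\dots,x_j$. Since the tensor product is right exact, $A\otimes_R(B\sh j)\cong(A\otimes_RB)\sh j$ for all $R$-modules $A$ and $B$.

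\begin{remark}\label{limit}
If $X$ is finitely generated over a local ring and $x_1,\dots,x_j$ is $X$-regular, then $x_j$ is a non-zerodivisor on $X\sh{j-1}$. For $X\sh{j-1}$ is the direct limit of the modules $X/(x_1^{a_1},\dots,x_{j-1}^{a_{j-1}})X$, and $x_j$ is a non-zerodivisor on each of these, because powers of a regular sequence form a regular sequence \cite[16.1]{Mat}.
\end{remark}

\section{Proof of Theorem \ref{main}}

We begin with the shift. Shifts with the same effect are built from finitely generated modules, by means of pushforwards, in \cite[2.1]{HJW} and \cite[3.7]{CST}. The hypothesis that a sequence be regular on both $N$ and $M\otimes_RN$ is exploited by Matsui \cite[section 3]{Ms}, who passes to $N/xN$ where we pass to $N_x/N$.

\begin{lemma}\label{shift}
Let $R$ be a commutative ring, let $A$ and $B$ be $R$-modules, and let $x_1,\dots,x_n\in R$. Assume the following for $j=1,\dots,n$:
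\begin{enumerate}
\item $x_j$ is a non-zerodivisor on $B\sh{j-1}$ and on $(A\otimes_RB)\sh{j-1}$.
\item $\Tor^R_i(A,B)_{x_j}=0$ for all $i\geq1$.
\end{enumerate}
Then $\Tor^R_i(A,B\sh n)=0$ for $1\leq i\leq n$, and $\Tor^R_{n+i}(A,B\sh n)\cong\Tor^R_i(A,B)$ for all $i\geq1$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $C=B\sh{n-1}$ and $x=x_n$. The induction hypothesis and (2) give $\Tor^R_i(A,C_x)=\Tor^R_i(A,C)_x=0$ for all $i\geq1$. By (1), the sequence $0\to C\to C_x\to B\sh n\to0$ is exact. Therefore
\[
\Tor^R_{i+1}(A,B\sh n)\cong\Tor^R_i(A,C)\quad\text{for all }i\geq1,
\]
and $\Tor^R_1(A,B\sh n)$ is the kernel of $A\otimes_RC\to(A\otimes_RC)_x$. This kernel is zero by (1), since $A\otimes_RC\cong(A\otimes_RB)\sh{n-1}$.
\end{proof}

The induction in the next lemma goes back to Murthy \cite{Mu} and Jorgensen \cite{Jo}, and part (1) is a form of \cite[3.7]{Ce} and \cite[3.2]{BJ}. The point here is that the same induction gives part (2).

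\begin{lemma}\label{parity}
Let $R=Q/(f_1,\dots,f_r)$, where $f_1,\dots,f_r$ is a regular sequence in a commutative ring $Q$. Let $A$ and $B$ be $R$-modules, and let $m\geq r$ be an integer. Assume that
\[
\Tor^Q_i(A,B)=0\ \text{ for }i\geq m+2,\qquad \Tor^R_i(A,B)=0\ \text{ for }m-r<i\leq m.
\]
\begin{enumerate}
\item $\Tor^R_{m+2k}(A,B)=0$ for all $k\geq1$.
\item If $r\geq1$ and $\Tor^R_{m+2k+1}(A,B)=0$ for one $k\geq0$, then $\Tor^R_i(A,B)=0$ for all $i>m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$; for $r=0$ there is nothing to prove. Let $r\geq1$ and put $S=Q/(f_1,\dots,f_{r-1})$. In \eqref{les} the module $T^S_i$ lies between $T^R_{i-1}$ and $T^R_i$, so it is zero for $m-(r-1)<i\leq m$. By induction, $T^S_{m+2k}=0$ for all $k\geq1$. Hence \eqref{les} gives injections and surjections
\begin{gather*}
\cdots\hookrightarrow T^R_{m+4}\hookrightarrow T^R_{m+2}\hookrightarrow T^R_m=0,\\
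\cdots\twoheadrightarrow T^R_{m+5}\twoheadrightarrow T^R_{m+3}\twoheadrightarrow T^R_{m+1}.
\end{gather*}
The first line proves (1). If $T^R_{m+2k+1}=0$ for one $k\geq0$, the second line gives $T^R_{m+1}=0$. Then (1) applies to $m+1$ as well as to $m$, and this proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A maximal Cohen-Macaulay module of complexity zero is free, so we may assume that $r\geq1$ and that $M$ is not free. Put $n=r+1$ in case (1), and $n=r$ in case (2). The non-free locus of $M$ is defined by a proper ideal of height at least $n$. Choose an $R$-regular sequence $x_1,\dots,x_n$ in this ideal. It is regular on $M$, $N$ and $M\otimes_RN$, and $\Tor^R_i(M,N)_{x_j}=0$ for all $i\geq1$ and all $j$.

These properties of the sequence are all that we shall use. They are symmetric in $M$ and $N$, and they survive the extension in Remark \ref{base}. By Theorem \ref{avramov} we may therefore assume that $R=Q/(f_1,\dots,f_r)$ with $\pd_Q(M)<\infty$. The Auslander-Buchsbaum formula then gives $\pd_Q(M)=r$.

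Put $L=N\sh n$. Then $\Tor^Q_i(M,L)=0$ for $i>r$. By Remark \ref{limit} and Lemma \ref{shift},
\[
\Tor^R_i(M,L)=0\ \text{ for }1\leq i\leq n,\qquad \Tor^R_{n+i}(M,L)\cong\Tor^R_i(M,N)\ \text{ for }i\geq1.
\]
So Lemma \ref{parity} applies to $M$ and $L$, with $m=r$. In case (1) we have $\Tor^R_{r+1}(M,L)=0$, and Lemma \ref{parity}(2) finishes the proof. In case (2) we have $n=r$, and the two assertions of the theorem are the two parts of Lemma \ref{parity}.
\end{proof}

\begin{example}
Take $R=k[[X,Y]]/(XY)$ and $M=N=R/(x)=k[[Y]]$, as in the discussion after \cite[3.3]{Ce}. Here $r=1$, and $M$ is free on $X^0(R)$. With $x_1=x+y$ we get $L=k((Y))/k[[Y]]$. The modules $\Tor^R_i(M,L)$ are the homology of
\[
\cdots\xrightarrow{\ y\ }L\xrightarrow{\ 0\ }L\xrightarrow{\ y\ }L\xrightarrow{\ 0\ }L\to0.
\]
They vanish for odd $i$, and equal $k$ for even $i\geq2$. Shifting back, $\Tor^R_i(M,N)$ is zero for even $i\geq2$ and is $k$ for odd $i$. Thus the odd Tor modules in Theorem \ref{main}(2) need not vanish.
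\end{example}

The proof of Theorem \ref{main} is complete. We now relax the hypotheses on $N$ and $M\otimes_RN$. The last shift is then made in $M$ rather than in $N$. Since we can no longer interchange $M$ and $N$, we also need the following standard fact.

\begin{lemma}\label{top}
Let $Q$ be a Gorenstein local ring, and let $R=Q/(f_1,\dots,f_r)$ for a $Q$-regular sequence $f_1,\dots,f_r$. Let $M$ be a maximal Cohen-Macaulay $R$-module, and let $B$ be a $Q$-module. If $M$ or $B$ has finite flat dimension over $Q$, then $\Tor^Q_i(M,B)=0$ for all $i>r$.
\end{lemma}

\begin{proof}
The $r$th syzygy $G$ of $M$ over $Q$ is maximal Cohen-Macaulay, and we must show that $\Tor^Q_i(G,B)=0$ for $i\geq1$. If $\pd_Q(M)<\infty$, then $G$ is free. In any case, dualizing a free resolution of $\operatorname{Hom}_Q(G,Q)$ exhibits $G$ as an $s$th syzygy for every $s$. This settles the case where $B$ has finite flat dimension.
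\end{proof}

We allow some initial Tor modules to vanish, for use in section 4. Results close to part (1) below are \cite[4.13]{Ce} and \cite[3.8]{CST}.

\begin{theorem}\label{serre}
Let $R$ be a local complete intersection, and let $M$ and $N$ be finitely generated $R$-modules with $M$ maximal Cohen-Macaulay. Put $r=\min\{\cx_R(M),\cx_R(N)\}$. Let $n\geq1$ and $t\geq0$ be integers, and assume:
\begin{enumerate}
\item[(a)] $N$ satisfies $(S_{n-1})$, and $M\otimes_RN$ satisfies $(S_n)$.
\item[(b)] There is an ideal $I$, lying in no prime of $X^{n-1}(R)$, such that the support of $\Tor^R_i(M,N)$ is contained in $V(I)$ for all $i\geq1$.
\item[(c)] $\Tor^R_i(M,N)=0$ for $1\leq i\leq t$.
\end{enumerate}
Then the following hold:
\begin{enumerate}
\item If $n+t>r$, then $\Tor^R_i(M,N)=0$ for all $i\geq1$.
\item If $n+t=r$, then $\Tor^R_{t+2k}(M,N)=0$ for all $k\geq1$. If in addition $\Tor^R_{t+2k+1}(M,N)=0$ for one $k\geq0$, then $\Tor^R_i(M,N)=0$ for all $i\geq1$.
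\end{enumerate}
\end{theorem}

\begin{proof}
If $r=0$, use Lemma \ref{top} with $Q=R$. So we may assume that $r\geq1$ and $I\neq R$. Choose an $R$-regular sequence $x_1,\dots,x_n$ in $I$. By Remark \ref{regular} it is regular on $M$ and on $M\otimes_RN$, and $x_1,\dots,x_{n-1}$ is regular on $N$. Also $\Tor^R_i(M,N)_{x_j}=0$ for all $i\geq1$ and all $j$. As before we may now assume that $R=Q/(f_1,\dots,f_r)$, where $M$ or $N$ has finite projective dimension over $Q$.

Put $B=N\sh{n-1}$, $x=x_n$ and $A=M_x/M$. Apply Lemma \ref{shift} first to the pair $(M,N)$ and the sequence $x_1,\dots,x_{n-1}$. Then apply it to the pair $(B,M)$ and the single element $x$. This is allowed because $x$ is a non-zerodivisor on $M$ and, by Remark \ref{limit}, on $B\otimes_RM\cong(M\otimes_RN)\sh{n-1}$. Together with (c), we obtain
\[
\Tor^R_i(A,B)=0\ \text{ for }1\leq i\leq n+t,\qquad \Tor^R_{n+i}(A,B)\cong\Tor^R_i(M,N)\ \text{ for }i\geq1.
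\]
If $\pd_Q(N)<\infty$, the exact sequences $0\to N\sh{j-1}\to N\sh{j-1}_{x_j}\to N\sh j\to0$, for $j<n$, show that $B$ has finite flat dimension over $Q$. So in either case Lemma \ref{top} shows that $\Tor^Q_i(M,B)$, and with it the localization $\Tor^Q_i(M_x,B)$, vanishes for $i>r$. From $0\to M\to M_x\to A\to0$ we get $\Tor^Q_i(A,B)=0$ for $i\geq r+2$.

Thus Lemma \ref{parity} applies to $A$ and $B$, with $m=r$. If $n+t>r$, then $\Tor^R_{r+1}(A,B)=0$, and Lemma \ref{parity}(2) gives (1). If $n+t=r$, the two parts of that lemma, together with (c), give (2).
\end{proof}

\begin{corollary}[Celikbas {\cite[3.9]{Ce}}]\label{general}
Let $R$, $M$, $N$ and $r$ be as in the first two sentences of Theorem \ref{serre}.
\begin{enumerate}
\item If $M$ is free on $X^r(R)$, $N$ satisfies $(S_r)$ and $M\otimes_RN$ satisfies $(S_{r+1})$, then the conclusion of Theorem \ref{main}(1) holds.
\item If $M$ is free on $X^{r-1}(R)$, $N$ satisfies $(S_{r-1})$ and $M\otimes_RN$ satisfies $(S_r)$, then both conclusions of Theorem \ref{main}(2) hold.
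\end{enumerate}
\end{corollary}

\begin{proof}
For $r=0$ use Lemma \ref{top} with $Q=R$. Otherwise apply Theorem \ref{serre} with $t=0$, with $I$ defining the non-free locus of $M$, and with $n=r+1$ and $n=r$ respectively.
\end{proof}

\section{A Further Application}

In this section we deduce Theorem \ref{second}. In dimension one we follow the reduction of \cite[4.14]{Ce} to a module of finite length. That case is covered by a result of Jorgensen and Bergh (see \cite[2.6]{Jo}, \cite{Be} and the discussion before \cite[4.11]{Ce}), of which we include a proof.

\begin{lemma}\label{finite}
Let $R$ be a local complete intersection, $M$ a maximal Cohen-Macaulay $R$-module of complexity $r$, and $C$ an $R$-module of finite length. If $\Tor^R_i(M,C)=0$ for $1\leq i\leq r$, then $\Tor^R_i(M,C)=0$ for all $i\geq1$.
\end{lemma}

\begin{proof}
We may assume that $r\geq1$ and that $R=Q/(f_1,\dots,f_r)$ with $\pd_Q(M)=r$. Write $T^s_i$ for the $i$th Tor of $M$ and $C$ over $Q/(f_1,\dots,f_s)$. By Lemma \ref{parity}(2), it is enough to show that $T^r_{r+1}=0$.

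Descending induction on $s$, using \eqref{les}, gives $T^s_i=0$ for $r-s<i\leq r$. In particular $T^1_r=0$. For $s\geq2$ we have $T^s_{r-1}=0$, so $T^{s-1}_{r+1}\to T^s_{r+1}$ is onto. Hence it suffices to show that $T^1_{r+1}=0$.

Let $\ell$ denote length. Take the alternating sum of lengths in \eqref{les} for $Q\to Q/(f_1)$, starting at $T^0_{r+1}=0$. This gives
\[
(-1)^r\bigl(\ell(T^1_r)-\ell(T^1_{r+1})\bigr)=\sum_{i=0}^r(-1)^i\ell(T^0_i)=\ell(C)\sum_{i=0}^r(-1)^i\rank F_i,
\]
where $F$ is a minimal free resolution of $M$ over $Q$. The last sum is zero, since $F$ becomes exact when $f_1$ is inverted. Thus $\ell(T^1_{r+1})=\ell(T^1_r)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Over the Gorenstein ring $R$, a finitely generated module is torsion-free if and only if it satisfies $(S_1)$, and reflexive if and only if it satisfies $(S_2)$. We use induction on $d=\dim R$. If $d=0$ or $r=0$, one of the modules is free, so assume that $d\geq1$ and $r\geq1$. Complexity does not increase under localization, so the hypotheses pass to $R_q$ for each $q\in\Supp M$. By induction, $\Tor^R_i(M,N)$ has finite length for all $i\geq1$.

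If $d\geq2$, apply Theorem \ref{serre}(1) with $I=\mathfrak m$, $n=2$ and $t=r-1$.

Suppose $d=1$. We may assume $N\neq0$. Then both modules are maximal Cohen-Macaulay, so by symmetry we may assume that $N$ has constant rank. There is then an exact sequence $0\to N\to R^{(s)}\to C\to0$ with $C$ of finite length. The finite length module $\Tor^R_1(M,C)$ embeds in the torsion-free module $M\otimes_RN$, so it is zero. Moreover $\Tor^R_{i+1}(M,C)\cong\Tor^R_i(M,N)$ for all $i\geq1$. Hence $\Tor^R_i(M,C)=0$ for $1\leq i\leq r$. Since $\cx_R(M)\leq r$, Lemma \ref{finite} completes the proof.
\end{proof}

\end{document}
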